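\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Xpar}{X_{\mathrm{par}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

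\begin{document}

\title[Square-splitting, trace fields and existence]{Square-splitting, trace fields and the existence of parabolic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, Kim and Yoon proved that the generalized Riley polynomial of the isolated parabolic representations of a knot group is square-splitting, and they made three conjectures. We extend square-splitting to arbitrary coefficient rings and to components of any dimension. We prove that the Riley field, the $u$-field and the trace field always coincide, which settles two of the conjectures. The remaining conjecture says that the parabolic character variety of a nontrivial knot is nonempty and has a zero-dimensional component. We disprove it: for every $r$ there is a knot for which this variety is nonempty and all its components have dimension at least $r$. Nonemptiness alone remains open in general. We prove it for knots with nontrivial Alexander polynomial, for nontrivial knots with at most one hyperbolic JSJ piece, and for nontrivial knots with no closed or meridional incompressible surface of negative Euler characteristic.
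\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Background on parabolic representations}
A \emph{parabolic representation} of a knot $K\subset S^3$ is a non-abelian representation of the knot group in $\SL(\C)$ under which meridians have trace $2$. We write $\Xpar(K)$ for the variety of their characters. For a two-bridge knot, Riley \cite{Ril72} identified $\Xpar(K)$ with the set of roots of one integral polynomial $R(y)$. Using the parabolic quandle of Inoue and Kabaya \cite{IK14}, Jo and Kim \cite{JK20} found that this polynomial is \emph{square-splitting}, that is, $R(u^2)=\pm g(u)g(-u)$ with $g\in\Z[u]$.

Cho, Kim, Kim and Yoon \cite{CKKY22} carried this over to arbitrary knot diagrams. To two arcs with Wirtinger generators $m_i,m_j$ they attach the \emph{$y$-value} $y_{ij}=2-\tr\rho(m_im_j)$, and a square root $u_{ij}$ of it, the \emph{$u$-value}, which is the determinant of two coloring vectors. Their main theorem says that the polynomial whose roots are the $y$-values of the isolated points of $\Xpar(K)$ is square-splitting over $\Q$. More recently, the scheme structure of $\Xpar(K)$ over $\C$ has been described through colorings by the same authors \cite{CKKY26} and by Gonz\'alez-Prieto and Mart\'inez \cite{GM26}. The present paper removes the restrictions from the main theorem of \cite{CKKY22} and takes up the three conjectures stated there.

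\subsection{Square-splitting}
The proof in \cite{CKKY22} lets the Galois group permute a finite set of normalized colorings. We replace it with a formula. If $\mu$ is a meridian and $h\in\pi_1(S^3\setminus K)$, then
\[
2-\tr\rho(\mu\cdot h\mu h^{-1})=\bigl(\tr\rho(\mu h)-\tr\rho(h)\bigr)^2 .
\]
This elementary identity holds over every commutative ring, and we show that the quantity being squared is the $u$-value. Hence $u_{ij}$ is a regular function on the parabolic character scheme over $\Z$. Square-splitting follows for components of any dimension, with or without multiplicities, and in every characteristic (Theorem~\ref{thm:split}).

\subsection{The three fields}
The $y$-values of $\rho$ generate its \emph{Riley field}, and the $u$-values generate its \emph{$u$-field}. It is shown in \cite{CKKY22} that the trace field lies between them. Conjectures 2 and 3 of that paper predict that all three are equal, which was known for two-bridge knots. We prove both conjectures in the stronger form
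\[
\Z[u_{ij}]=\Z[\tr\rho],\qquad \Z[\tfrac12][y_{ij}]=\Z[\tfrac12][\tr\rho],
\]
valid over any commutative ring. We also determine exactly when the $\frac12$ can be dropped (Theorem~\ref{thm:rings}).

The first equality is a diagrammatic and integral counterpart of the theorem of Garoufalidis, Goerner and Zickert that the Ptolemy field is the trace field \cite{GGZ15}; see also \cite{NT16}. The second shows that words of length two suffice to generate the coordinate ring of $\Xpar(K)$, whereas the presentations in \cite{GM26} use triple products as well.

\subsection{Zero-dimensional components}
Conjecture 1 of \cite{CKKY22} asserts that, for every nontrivial knot, $\Xpar(K)$ is nonempty and has a zero-dimensional component. It holds for hyperbolic knots, by local rigidity of the holonomy. Components of positive dimension are known to occur \cite{PP13,CPY26}, but this does not exclude isolated points elsewhere in the variety.

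We show that the conjecture is false. For the untwisted Whitehead double of any nontrivial knot, $\Xpar$ has no isolated point. Moreover, for every $r$ there is a prime knot for which $\Xpar$ is nonempty and \emph{every} component has dimension at least $r$ (Corollary~\ref{cor:counter}). The deformations come from the familiar bending construction \cite{JM87}. What has to be proved is that every parabolic representation of these knots can be bent, and that there is one.

\subsection{Existence of parabolic representations}
What survives of Conjecture 1 is the assertion that every nontrivial knot has a parabolic representation. The difficulty lies in satellite knots. We prove that a nontrivial knot $K$ has one under each of the following hypotheses:
\begin{enumerate}
\item its JSJ decomposition has at most one hyperbolic piece (Theorem~\ref{thm:onepiece});
\item its Alexander polynomial is not $1$ (Theorem~\ref{thm:alex});
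\item its exterior contains no closed or meridional incompressible surface of negative Euler characteristic (Theorem~\ref{thm:surface}).
\end{enumerate}
The first result uses the bounds on exceptional Dehn fillings collected in \cite{Gor99}. The second is in the spirit of Cooper and Long \cite{CL92}, who obtained, under the same hypothesis, representations whose image contains a free group of rank two. The third uses Culler--Shalen theory \cite{CS83} and the nontriviality of the $A$-polynomial \cite{DG04,BZ05}, which rests on the work of Kronheimer and Mrowka \cite{KM04}. Its main step shows that a family of representations which degenerates only along tori, as the meridian becomes parabolic, still yields a parabolic representation.

\subsection{Final remark}
We do not prove existence for all nontrivial knots. A counterexample would have to violate (1), (2) and (3) simultaneously. Our argument for (3) stops at degenerations along surfaces of negative Euler characteristic, and we do not know how to treat these.

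\section{Preliminaries}

\subsection{Parabolic representations}
Let $K$ be an oriented knot with exterior $E(K)$, group $G(K)$, meridian $\mu$ and longitude $\lambda$. Since $\mu$ normally generates $G(K)$, an abelian representation has cyclic image generated by the image of $\mu$.

A reducible representation with $\tr\rho(\mu)=2$ is unipotent, hence abelian. Thus parabolic representations are irreducible, and the points of $\Xpar(K)$ are their conjugacy classes. A non-abelian representation in $\PSL(\C)$ sending $\mu$ to a parabolic element lifts to a parabolic representation: lift every Wirtinger generator with trace $2$. For questions of existence we may therefore work in $\PSL(\C)$.

\subsection{Arc-colorings}\label{sec:color}
Fix a diagram of $K$ and number its arcs $1,\dots,n$ along the knot. The $i$-th arc ends at a crossing with sign $\sigma_i$ and over-arc $k(i)$. The Wirtinger generators satisfy $m_{i+1}=m_{k(i)}^{-\sigma_i}m_im_{k(i)}^{\sigma_i}$, and we take $\mu=m_1$. Put
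\[
h_1=1,\qquad h_{i+1}=m_{k(i)}^{-\sigma_i}h_i\quad(1\le i<n),
\]
so that $m_i=h_i\mu h_i^{-1}$.

For $a,b\in\C^2$ write $\langle a,b\rangle=\det(a,b)$, and let $\cM(a)$ be the matrix of $b\mapsto b+\langle a,b\rangle a$. Following \cite{CKKY22}, an \emph{arc-coloring of sign-type} $\epsilon\in\{\pm1\}^n$ is a tuple $(a_1,\dots,a_n)$ with
\[
\epsilon_ia_{i+1}=\cM(a_{k(i)})^{-\sigma_i}a_i ,
\]
indices being read modulo $n$. It defines a representation $m_i\mapsto\cM(a_i)$, and every representation with $\tr\rho(\mu)=2$ arises in this way. The $u$-values of the coloring are the numbers $\langle a_i,a_j\rangle$.

\subsection{Satellite knots}\label{sec:sat}
The facts recalled here can be found in \cite{Bud06}. Let $\cS$ be a finite family of disjoint incompressible tori in $E(K)$. On the side away from $K$, each of them bounds the exterior of a nontrivial knot. Let $E(C_1),\dots,E(C_r)$ be the maximal ones among these exteriors. The closure $W$ of their complement is the \emph{outer piece}, and we put $H=\pi_1(W)$. If $\cS$ is empty, then $r=0$ and $W=E(K)$.

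The outer piece is the exterior of a link $K_0\cup U_1\cup\dots\cup U_r$ in which $U_1\cup\dots\cup U_r$ is an unlink. The curves $\mu,\lambda$ are the meridian and longitude of $K_0$. The meridian $\mu_i$ and longitude $\lambda_i$ of $C_i$ are, respectively, the longitude and meridian of $U_i$. Conversely, any such link and any knots $C_i$ determine a knot $K$ by this gluing.

Let $w_i$ be the linking number of $K_0$ and $U_i$. Then $H_1(W)$ has basis $\mu,\lambda_1,\dots,\lambda_r$, and in it
\begin{equation}\label{eq:hom}
\mu_i=w_i\mu,\qquad \lambda=\textstyle\sum_i w_i\lambda_i .
\end{equation}
By van Kampen's theorem, homomorphisms defined on $H$ and on the groups $G(C_i)$ combine to one on $G(K)$ if they agree on all $\mu_i$ and $\lambda_i$. We also use Seifert's formula
\begin{equation}\label{eq:seifert}
\Delta_K(t)=\Delta_{K_0}(t)\textstyle\prod_i\Delta_{C_i}(t^{w_i}).
\end{equation}

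Now let $\cS$ be the JSJ family. If it is empty, $K$ is trivial, a torus knot or hyperbolic. Otherwise $W$ is either hyperbolic or Seifert fibered. In the second case it is a cable space or a composing space, and all $w_i\ne0$. The JSJ pieces of $E(C_i)$ are the pieces of $E(K)$ that it contains.

\section{Riley polynomial and $u$-polynomial}

\subsection{$u$-values as traces}
Let $A$ be a commutative ring and let $\rho:G(K)\to\SL(A)$ satisfy $\tr\rho(\mu)=2$. Put $N=\rho(\mu)-I$ and $N_i=\rho(m_i)-I$.

\begin{defn}\label{def:u}
For $h\in G(K)$ let
\[
u(h)=\tr\rho(\mu h)-\tr\rho(h)=\tr\bigl(N\rho(h)\bigr).
\]
We set $u_{ij}=u(h_i^{-1}h_j)$ and $y_{ij}=2-\tr\rho(m_im_j)$.
\end{defn}

\begin{lem}\label{lem:id}
The following identities hold in $A$.
\begin{enumerate}
\item $u_{ii}=0$ and $u_{ji}=-u_{ij}$.
\item $\tr(N_{i_1}N_{i_2}\cdots N_{i_s})=u_{i_1i_2}u_{i_2i_3}\cdots u_{i_si_1}$.
\item $y_{ij}=u_{ij}^2$.
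\item $u_{i+1,l}=u_{il}+\sigma_iu_{ik}u_{kl}$ for $i<n$, $k=k(i)$ and all $l$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\tr N=\det N=0$. Since $\rho(h)+\rho(h)^{-1}$ is scalar, $u(h^{-1})=-u(h)$, and (1) follows.

For any matrix $B$, multiply the identity $NB+\operatorname{adj}(B)\operatorname{adj}(N)=\tr(NB)I$ on the right by $N$. This gives
\begin{equation}\label{eq:rankone}
NBN=\tr(NB)\,N .
\end{equation}
In particular $N^2=0$, so $\rho(m_i)^{\pm1}=I\pm N_i$. As $N_i=\rho(h_i)N\rho(h_i)^{-1}$, repeated use of \eqref{eq:rankone} yields
\[
N_{i_1}\cdots N_{i_s}=u_{i_1i_2}\cdots u_{i_{s-1}i_s}\,\rho(h_{i_1})N\rho(h_{i_s})^{-1}.
\]
Taking traces proves (2). Then $\tr\rho(m_im_j)=2+\tr(N_iN_j)=2-u_{ij}^2$, which is (3). Finally,
\[
u_{i+1,l}=\tr\bigl(N\rho(h_i)^{-1}(I+\sigma_iN_k)\rho(h_l)\bigr),
\]
and \eqref{eq:rankone} turns this into (4).
\end{proof}

Up to a fixed sign, these are the $u$-values of Section~\ref{sec:color}.

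\begin{prop}\label{prop:agree}
If $\rho$ comes from an arc-coloring of sign-type $\epsilon$, then $\langle a_i,a_j\rangle=\epsilon_i\cdots\epsilon_{j-1}\,u_{ij}$ for $i<j$.
\end{prop}

\begin{proof}
By induction, $a_i=\epsilon_1\cdots\epsilon_{i-1}\rho(h_i)a_1$. The matrix $N\rho(h)$ sends $b$ to $\langle a_1,\rho(h)b\rangle a_1$, so $u(h)=\langle a_1,\rho(h)a_1\rangle$. Take $h=h_i^{-1}h_j$.
\end{proof}

\subsection{The trace ring}
Let $T=\Z[\tr\rho]\subset A$ be the subring generated by all traces. Let $J\subset T$ be the ideal generated by all $u_{ij}$, and $J_c\subset J$ the ideal generated by the $u_{i,k(i)}$ with $i<n$.

\begin{prop}\label{prop:T}
We have $T=\Z[u_{ij}]$ and $J=J_cJ$.
\end{prop}

\begin{proof}
By definition $u_{ij}\in T$. Conversely, every $\rho(h)$ is a product of matrices $I\pm N_i$, so its trace lies in $\Z[u_{ij}]$ by Lemma~\ref{lem:id}(2). By Lemma~\ref{lem:id}(4), the class of $u_{il}$ modulo $J_cJ$ does not depend on $i$. Since $u_{ll}=0$, this class is zero.
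\end{proof}

Consider the universal case. Here $A$ is generated over $\Z$ by the entries of $n$ matrices, subject to $\det=1$, $\tr=2$ and the Wirtinger relations. Write $\cT$ for its trace ring. Then $\cT\otimes\C$ is the ring of conjugation invariants of $A\otimes\C$ \cite{Pro76}, which is the coordinate ring of the parabolic character scheme of \cite{CKKY26}.

The ideal $J$ is finitely generated and $J=J^2$, so it is generated by an idempotent. Also $\cT/J=\Z$, because of the trivial representation. Therefore
\[
\cT=\Z\times\cT_{\mathrm{par}} .
\]
A complex representation with $\tr\rho(\mu)=2$ is abelian exactly when all its coloring vectors are proportional, that is, when all $u_{ij}$ vanish. So $\Xpar(K)$ is the set of complex points of $\operatorname{Spec}\cT_{\mathrm{par}}$.

\subsection{Square-splitting}

\begin{thm}\label{thm:split}
Let $B$ be a commutative ring, $B'$ a commutative $B$-algebra that is free of rank $d$, and $\chi:\cT\to B'$ a ring homomorphism. Let $R_{ij}\in B[y]$ and $g_{ij}\in B[u]$ be the characteristic polynomials of multiplication by $\chi(y_{ij})$ and by $\chi(u_{ij})$ on $B'$. Then
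\[
R_{ij}(u^2)=(-1)^d\,g_{ij}(u)\,g_{ij}(-u).
\]
\end{thm}

\begin{proof}
Let $P$ be the matrix of multiplication by $\chi(u_{ij})$. By Lemma~\ref{lem:id}(3),
\[
R_{ij}(u^2)=\det(u^2-P^2)=\det(u-P)\det(u+P).\qedhere
\]
\end{proof}

\begin{exam}
\begin{enumerate}
\item Let $B=\Q$ and let $B'$ be the product of the residue fields at the isolated points of $\operatorname{Spec}(\cT_{\mathrm{par}}\otimes\Q)$. Then $R_{ij}$ is the generalized Riley polynomial, and $g_{ij}$ is the $u$-polynomial for the sign-types $(1,\dots,1,\pm1)$. This is the theorem of \cite[Section 4]{CKKY22}. Using local rings instead of residue fields gives the version with multiplicities.
\item Let $Z$ be a $\Q$-irreducible component of $\Xpar(K)$ of any dimension $e$. Choose a Noether normalization $\Q[t_1,\dots,t_e]\subset\Q[Z]$, and take $B=\Q(t_1,\dots,t_e)$ and $B'=\Q(Z)$. Since $u_{ij}$ is integral over the normal ring $\Q[t_1,\dots,t_e]$, the splitting takes place in $\Q[t_1,\dots,t_e][u]$.
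\item Both constructions work with $\mathbb F_p$ in place of $\Q$.
\end{enumerate}
\end{exam}

\begin{rmk}
The identity $y_{ij}=u(h_i^{-1}h_j)^2$ uses only that $m_i$ and $m_j$ are conjugate. For a link, square-splitting therefore holds at any two arcs of the same component, and in particular at every self-crossing. For arcs of different components it can fail, as the Whitehead link shows \cite{CKKY22}.
\end{rmk}

\section{Trace field}

\begin{thm}\label{thm:rings}
Let $A$ be a commutative ring and let $\rho:G(K)\to\SL(A)$ satisfy $\tr\rho(\mu)=2$. Put $T=\Z[\tr\rho]$ and, for any diagram of $K$, put $Y=\Z[y_{ij}]$. Then
\begin{enumerate}
\item $T=\Z[u_{ij}]$;
\item $T[\frac12]=Y[\frac12]$;
\item $T=Y$ if and only if every element of $T/2T$ is a square.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is in Proposition~\ref{prop:T}. Since $u_{ij}^2=y_{ij}$, it shows that $T$ is a finite $Y$-module.

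For (2), invert $2$ in $A$, $T$ and $Y$. It suffices to show that $T_\fm=Y_\fm$ for each maximal ideal $\fm$ of $Y$.

Suppose first that $y_{i,k(i)}\in\fm$ for all $i<n$. Then $J_c$ is generated by $n-1$ elements whose squares lie in $\fm$, so $J_c^{\,n}\subset\fm T$. By Proposition~\ref{prop:T}, $J=J_c^{\,n}J\subset\fm T$. Hence $T=Y+J=Y+\fm T$, and Nakayama's lemma gives $T_\fm=Y_\fm$.

Otherwise $y=y_{ik}$ is a unit of $Y_\fm$ for some $i<n$ and $k=k(i)$. Square the identity in Lemma~\ref{lem:id}(4) and use parts (1)--(3) of that lemma. We obtain, for every $l$,
\begin{equation}\label{eq:triple}
2\sigma_i\tr(N_iN_kN_l)=y_{il}+y_{ik}y_{kl}-y_{i+1,l}.
\end{equation}
The Gram matrix of $I,N_i,N_k,N_iN_k$ for the trace form is
\[
\begin{pmatrix}2&0&0&-y\\0&0&-y&0\\0&-y&0&0\\-y&0&0&y^2\end{pmatrix},
\]
with determinant $-y^4$. So these four matrices form a basis of the $2\times2$ matrices over $A_\fm$. The pairings of $N_l$ with them are $0$, $-y_{il}$, $-y_{kl}$ and $\tr(N_iN_kN_l)$, all of which lie in $Y_\fm$ by \eqref{eq:triple}. Hence every $N_l$ lies in the $Y_\fm$-span of the basis.

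This span is a ring, because $N_i^2=N_k^2=0$ and $N_iN_k+N_kN_i=-yI$. It therefore contains $\rho(G(K))$. Its elements have traces in $Y_\fm$, so $T_\fm=Y_\fm$.

For (3), we return to the original rings. By (1), the image of $Y$ in $T/2T$ is the subring of squares. This proves necessity. Conversely, if every element of $T/2T$ is a square, then $T/Y=2(T/Y)$. By (2) the finite $Y$-module $T/Y$ is killed by a power of $2$, so it vanishes.
\end{proof}

Passing to fields of fractions proves Conjectures 2 and 3 of \cite{CKKY22}.

\begin{cor}\label{cor:fields}
For every parabolic representation of a knot group, isolated or not, and for every diagram,
\[
\Q(\{y_{ij}\})=\Q(\{u_{ij}\})=\Q(\tr\rho).
\]
In particular, the Riley field does not depend on the diagram.
\end{cor}

In the universal case, Theorem~\ref{thm:rings}(2) says that the functions $y_{ij}$ embed the parabolic character scheme over $\Z[\frac12]$ as a closed subscheme of affine space. The prime $2$ is a true exception.

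\begin{exam}
The group of the connected sum of two trefoils is $\langle\mu,b,b'\mid \mu b\mu=b\mu b,\ \mu b'\mu=b'\mu b'\rangle$. It has the representation
\[
\mu\mapsto\sm{1&1\\0&1},\qquad b\mapsto\sm{1&0\\-1&1},\qquad b'\mapsto\sm{1-t&t^2\\-1&1+t}
\]
over $\Z[t]$. Here $u(bb')=t-2$, so $T=\Z[t]$. By Theorem~\ref{thm:rings}(3), $Y\ne T$ for every diagram.
\end{exam}

\section{Existence of parabolic representations}

We use the notation of Section~\ref{sec:sat}.

\subsection{Patterns and companions}

\begin{lem}\label{lem:transfer}
The knot $K$ has a parabolic representation if
\begin{enumerate}
\item $K_0$ has one, or
\item some $C_i$ with $w_i\neq0$ has one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The quotient of $H$ by the $\lambda_i$ is $G(K_0)$. Sending each $G(C_i)$ through its abelianization to the group generated by $\mu_i$ gives an epimorphism $G(K)\to G(K_0)$ that preserves the meridian.

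(2) Conjugate the representation of $G(C_i)$ in $\PSL(\C)$ so that $\mu_i$ acts as $z\mapsto z+w_i$. Then $\lambda_i$ acts as $z\mapsto z+c$ for some $c$. Let $H_1(W)$ act by translations: $\mu$ by $1$, $\lambda_i$ by $c$, and the other $\lambda_j$ by $0$. By \eqref{eq:hom}, this agrees with the given representation on $\mu_i$ and $\lambda_i$. It extends over the other $G(C_j)$ through their abelianizations.
\end{proof}

\subsection{Knots with at most one hyperbolic piece}

\begin{defn}
A knot $C$ is \emph{$k$-flexible} if, for every $P\in\PSL(\C)$, some homomorphism $G(C)\to\PSL(\C)$ sends the meridian to $P$ and the longitude to $P^{-k}$.
\end{defn}

Abelian representations show that every knot is $0$-flexible. Only $|k|$ will matter, so the orientation of the longitude is immaterial.

\begin{lem}\label{lem:flex}
A nontrivial torus knot has a parabolic representation. A nontrivial knot with no hyperbolic JSJ piece is $k$-flexible for some $k$ with $|k|\ge6$.
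\end{lem}

\begin{proof}
The $(p,q)$-torus knot, with $p,q\geq 2$, has group $\langle x,y\mid x^p=y^q\rangle$. Its meridian is $\mu=x^ay^b$, where $aq+bp=1$, and its longitude is $x^p\mu^{-pq}$. The quotient by $x^p$ is the free product of the cyclic groups generated by $x^a$ and $y^b$, of orders $p$ and $q$. With $\xi=e^{\pi i/p}$, $\eta=e^{\pi i/q}$ and $s\in\C$, we thus get a representation in $\PSL(\C)$ by
\[
x^a\mapsto\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad
y^b\mapsto\begin{pmatrix}\eta&0\\s&\eta^{-1}\end{pmatrix}.
\]
The product of the two matrices is never scalar, and its trace $\xi\eta+\xi^{-1}\eta^{-1}+s$ is arbitrary. So the image of $\mu$ runs through all nontrivial conjugacy classes. Together with the trivial representation, this shows that the knot is $pq$-flexible, and $pq\ge6$. When $\mu$ is parabolic, the image is non-abelian, since it has torsion and so is not generated by $\mu$.

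For the general case we induct on the number of JSJ tori. The outer piece is Seifert fibered, so $w_1\ne0$. By induction, $C_1$ is $k$-flexible with $|k|\ge6$. Given $P$, define a representation of $H_1(W)$ by
\[
\mu\mapsto P,\qquad \lambda_1\mapsto P^{-kw_1},\qquad \lambda_i\mapsto1\quad(i>1).
\]
By \eqref{eq:hom} it sends $\mu_1$ to $P^{w_1}$, so it extends over $G(C_1)$. It extends over the other $G(C_i)$ by $0$-flexibility. Since $\lambda\mapsto P^{-kw_1^2}$, the knot is $kw_1^2$-flexible.
\end{proof}

We need the following result on Dehn filling.

\begin{thm}[{\cite{Gor98}, \cite[Section 2]{Gor99}}]\label{thm:gordon}
Let $M$ be an orientable finite-volume hyperbolic $3$-manifold with at least two cusps. If two slopes on the same cusp both give non-hyperbolic fillings, then their distance is at most $5$.
\end{thm}

Indeed, a non-hyperbolic filling with nonempty boundary contains an essential sphere, disk, annulus or torus. The bounds in \cite[Table 2.1]{Gor99} for these cases are at most $5$, except for two toroidal fillings. There, by \cite{Gor98}, a distance above $5$ occurs only for four manifolds, each with one cusp.

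\begin{prop}\label{prop:fill}
Suppose that $W$ is hyperbolic and each $C_i$ is $k_i$-flexible with $|k_i|\ge6$. Then $K$ has a parabolic representation.
\end{prop}

\begin{proof}
We fill the tori $\partial E(C_1),\dots,\partial E(C_r)$ of $W$ one at a time, keeping the manifold hyperbolic. Before the $i$-th step it has at least two cusps. The slopes $\lambda_i$ and $\mu_i^{k_i}\lambda_i$ have distance $|k_i|\ge6$, so by Theorem~\ref{thm:gordon} one of them gives a hyperbolic filling. Write that slope as $\mu_i^{k_i'}\lambda_i$, with $k_i'\in\{0,k_i\}$.

After $r$ steps we have a hyperbolic manifold whose only cusp is $\partial E(K)$. Its holonomy gives a non-abelian representation $\rho:H\to\PSL(\C)$ with $\rho(\mu)$ parabolic and $\rho(\lambda_i)=\rho(\mu_i)^{-k_i'}$. Since $C_i$ is $k_i'$-flexible, $\rho$ extends over every $G(C_i)$.
\end{proof}

\begin{thm}\label{thm:onepiece}
A nontrivial knot whose JSJ decomposition has at most one hyperbolic piece has a parabolic representation.
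\end{thm}

\begin{proof}
We induct on the number of JSJ tori. If there are none, use the holonomy or Lemma~\ref{lem:flex}. If $W$ is Seifert fibered, then $w_1\ne0$, and we apply the induction hypothesis to $C_1$ and then Lemma~\ref{lem:transfer}(2). If $W$ is hyperbolic, then no $C_i$ has a hyperbolic piece, so Lemma~\ref{lem:flex} and Proposition~\ref{prop:fill} apply.
\end{proof}

\subsection{The Alexander polynomial}

\begin{thm}\label{thm:alex}
A knot with $\Delta_K\neq1$ has a parabolic representation.
\end{thm}

\begin{proof}
Let $v(K)$ be the sum of the volumes of the hyperbolic JSJ pieces of $E(K)$. Let $v(W)$ be the volume of $W$ if it is hyperbolic, and $0$ otherwise. Up to a constant factor these are simplicial volumes, and simplicial volume does not increase under Dehn filling \cite{Som81}, \cite[Section 6.5]{Thu}. Hence
\[
v(K_0)\le v(W)=v(K)-\textstyle\sum_iv(C_i).
\]
Let $\delta>0$ be a lower bound for the volumes of hyperbolic $3$-manifolds. We induct lexicographically on the pair consisting of $\lfloor v(K)/\delta\rfloor$ and the number of JSJ tori.

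By Theorem~\ref{thm:onepiece} we may assume that $K$ has at least two hyperbolic pieces. Then some $C_i$ has one, so $v(K_0)\le v(K)-\delta$. Thus $K_0$ precedes $K$ in the induction, and so does every $C_i$. By \eqref{eq:seifert}, either $\Delta_{K_0}\ne1$, or $w_i\ne0$ and $\Delta_{C_i}\ne1$ for some $i$. In both cases the induction hypothesis and Lemma~\ref{lem:transfer} finish the proof.
\end{proof}

\subsection{Degenerations along tori}
Let $F=\C((t))$ and $\cO=\C[[t]]$. We use the tree of $\SL(F)$ \cite{Ser80}, whose vertices are the homothety classes of $\cO$-lattices in $F^2$. The neighbors of a vertex $x=[\Lambda]$ form the complex projective line $\lk(x)=\mathbb P(\Lambda/t\Lambda)$. An element of $\SL(F)$ fixes a vertex if and only if its trace lies in $\cO$. If it fixes $x$, it preserves $\Lambda$ and acts on $\lk(x)$ through its reduction modulo $t$. Only $\pm I$ fix every vertex.

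We begin with two lemmas of linear algebra.

\begin{lem}\label{lem:bend}
Let $\Pi\subset\SL(F)$ be an abelian group that fixes vertices $x,x'$ and acts nontrivially on both $\lk(x)$ and $\lk(x')$. Then some element of $\mathrm{GL}_2(F)$ centralizes $\Pi$ and sends $x'$ to $x$.
\end{lem}

\begin{proof}
Write $x=[\Lambda]$ and $x'=[\Lambda']$. Choose $a\in\Pi$ that is not scalar on $\Lambda/t\Lambda$. Then $\Lambda$ has a basis of the form $e,ae$. Any $b\in\Pi$ satisfies $be=f(a)e$ for some $f\in\cO[X]$, and $b=f(a)$ because $b$ commutes with $a$. So $\Pi\subset\cO[a]$.

It follows that $a$ is not scalar on $\Lambda'/t\Lambda'$ either, and $\Lambda'$ has a basis $e',ae'$. The linear map with $e'\mapsto e$ and $ae'\mapsto ae$ commutes with $a$, by the Cayley--Hamilton theorem. It has the required properties.
\end{proof}

\begin{lem}\label{lem:fix}
Let $a\in\SL(F)$ be non-scalar with eigenvalues in $\cO$. If $b\in\SL(F)$ fixes every vertex fixed by $a$, then $b\in F[a]$.
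\end{lem}

\begin{proof}
For a matrix $c$, let $Q_c(e)=\det(e,ce)$. This quadratic form vanishes identically only when $c$ is scalar. If $Q_a(e)\ne0$, then $\cO e+\cO ae$ is a lattice preserved by $a$, and hence by $b$. Therefore $Q_b(e)/Q_a(e)\in\cO$.

So the rational function $Q_b/Q_a$ is bounded on the points of $\mathbb P^1(F)$ where $Q_a\neq0$. Its only possible poles are the eigenlines of $a$, which are defined over $F$. It therefore has no pole, and equals a constant $q\in F$. Then $Q_{b-qa}=0$, so $b-qa$ is scalar.
\end{proof}

\begin{defn}
A representation $\rho:G(K)\to\SL(F)$ is \emph{bounded off tori} if there is a finite, possibly empty, family $\cS$ of disjoint incompressible tori in $E(K)$ such that the fundamental group of each complementary piece fixes a vertex.
\end{defn}

We apply the notation of Section~\ref{sec:sat} to this family. The restriction of $\rho$ to $G(C_i)$ is again bounded off tori, with a smaller family, so we can induct on $|\cS|$. By a \emph{projective action} on $\lk(x)$ we mean a homomorphism to its group of projective transformations, which is a copy of $\PSL(\C)$.

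\begin{lem}\label{lem:extend}
Let $\rho$ be bounded off tori, and let $\Pi=\langle\mu,\lambda\rangle$.
\begin{enumerate}
\item If $H$ fixes $x$, its action on $\lk(x)$ extends to a projective action of $G(K)$.
\item If $\Pi$ fixes $x$, its action on $\lk(x)$ extends to a projective action of $G(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together by induction on $|\cS|$. For (1), note that $\langle\mu_i,\lambda_i\rangle\subset H$ fixes $x$. By (2) for $C_i$, its action on $\lk(x)$ extends to $G(C_i)$. Van Kampen's theorem combines these extensions with the action of $H$. If $\cS$ is empty, there is nothing to prove.

For (2), if $\Pi$ acts trivially on $\lk(x)$, take the trivial action. Otherwise $\rho(H)\not\subset\{\pm I\}$, so the nonempty subtree fixed by $H$ is proper. It thus contains a vertex $x'$ such that $H$ acts nontrivially on $\lk(x')$. By (1) this action extends to $G(K)$. Since $\mu$ normally generates $G(K)$, it acts nontrivially on $\lk(x')$.

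Lemma~\ref{lem:bend} now gives a $\Pi$-equivariant projective isomorphism $\lk(x')\to\lk(x)$. Transporting the action of $G(K)$ along it proves (2).
\end{proof}

\begin{prop}\label{prop:special}
Suppose that $\rho:G(K)\to\SL(F)$ is non-abelian and bounded off tori, and that the eigenvalues of $\rho(\mu)$ lie in $1+t\cO$. Then $K$ has a parabolic representation.
\end{prop}

\begin{proof}
Assume that $K$ has no parabolic representation. We show by induction on $|\cS|$ that any $\rho$ satisfying the other hypotheses is abelian. Put $a=\rho(\mu)$. If $a$ is scalar, then $a=I$ and $\rho$ is trivial, so suppose that it is not.

Let $x$ be a vertex fixed by $H$. By Lemma~\ref{lem:extend}(1), the action of $H$ on $\lk(x)$ extends to $G(K)$. Here $\mu$ acts trivially or as a parabolic element. By our assumption the extended action is abelian, so its image is generated by $\mu$. Hence every neighbor of $x$ that is fixed by $\mu$ is fixed by $H$.

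The fixed set of $\mu$ is connected and contains the nonempty fixed set of $H$. By the previous paragraph, the two sets are equal. Lemma~\ref{lem:fix} then gives $\rho(H)\subset F[a]$. In particular $\rho(H)$ is abelian, and $\rho(\mu_i)=a^{w_i}$ by \eqref{eq:hom}.

If $w_i=0$, then $\rho(G(C_i))$ is trivial. If $w_i\neq0$, then $C_i$ has no parabolic representation, by Lemma~\ref{lem:transfer}(2). The eigenvalues of $a^{w_i}$ lie in $1+t\cO$, so by induction $\rho(G(C_i))$ is abelian, and hence generated by $a^{w_i}$. Altogether $\rho(G(K))\subset F[a]$, which is commutative.
\end{proof}

We apply this at a point of a curve of representations, using two known results. All surfaces are orientable and properly embedded. A surface is \emph{meridional} if its boundary is a nonempty union of meridians.

\begin{thm}[{\cite{CS83}, \cite[Section 1.3]{CGLS87}, \cite{Sha02}}]\label{thm:cs}
Let $G(K)$ act on a tree without inversions, with $\mu$ fixing a vertex.
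\begin{enumerate}
\item If $\lambda$ fixes no vertex, then $E(K)$ contains an essential meridional surface.
\item If $\lambda$ fixes a vertex, then there is a finite, possibly empty, family of disjoint closed essential surfaces in $E(K)$ such that the fundamental group of each complementary piece fixes a vertex.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{DG04,BZ05}]\label{thm:apoly}
The $A$-polynomial of a nontrivial knot has an irreducible factor other than $L-1$.
\end{thm}

\begin{thm}\label{thm:surface}
Let $K$ be a nontrivial knot whose exterior contains no closed or meridional incompressible surface of negative Euler characteristic. Then $K$ has a parabolic representation.
\end{thm}

\begin{proof}
Suppose first that $K$ is composite, with a prime summand $C$. Then $E(C)$ is a $\pi_1$-injective submanifold of $E(K)$, attached along a meridional annulus. A closed or meridional surface in $E(C)$ can be moved off this annulus, so $C$ satisfies the hypothesis too. Since $C$ is a companion of winding number one, Lemma~\ref{lem:transfer}(2) reduces us to the case where $K$ is prime.

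A prime knot has no essential meridional annulus. So $E(K)$ has no essential meridional surface at all, and its closed essential surfaces are tori.

By Theorem~\ref{thm:apoly} there is an irreducible affine curve $Z$ of representations of $G(K)$ with the following properties. The matrices of $\mu$ and $\lambda$ are upper triangular on $Z$, the pair $(M,L)$ of their upper-left entries is not constant, and $L$ is not identically $1$. Expanding at a point $p$ of the smooth projective model of $Z$ gives a representation $\rho_p:G(K)\to\SL(F)$. It is non-abelian, because $\rho_p(\lambda)\ne I$.

If $M$ were constant, then $L$ would have a pole $p$. There $\rho_p(\mu)$ fixes a vertex and $\rho_p(\lambda)$ does not, contrary to Theorem~\ref{thm:cs}(1). So $M$ is not constant, and we can choose $p$ with $M(p)=1$. The eigenvalues of $\rho_p(\mu)$ then lie in $1+t\cO$. By Theorem~\ref{thm:cs}(1), $\rho_p(\lambda)$ fixes a vertex. By Theorem~\ref{thm:cs}(2), $\rho_p$ is bounded off tori. Now apply Proposition~\ref{prop:special}.
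\end{proof}

\begin{exam}
Let $K$ be an untwisted Whitehead double of a hyperbolic two-bridge knot $C$. It has two hyperbolic pieces and $\Delta_K=1$, so Theorems~\ref{thm:onepiece} and~\ref{thm:alex} do not apply.

By the classification in \cite{FH88,HS07}, the Whitehead link exterior has no closed essential surface. Moreover, an essential surface in it whose boundary on $K_0$ is empty or meridional has boundary on $U_1$ of slope $0$ or $\pm4$. These are the slopes $1/0$ and $\pm1/4$ of $C$. On the other hand, $E(C)$ has no closed essential surface and only integral boundary slopes \cite{HT85}.

A closed or meridional incompressible surface of negative Euler characteristic in $E(K)$, isotoped to meet $\partial E(C)$ minimally, would be cut into essential pieces contradicting these facts. So $K$ has a parabolic representation, by Theorem~\ref{thm:surface}.
\end{exam}

\section{Knots without zero-dimensional components}

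Call a link \emph{Brunnian} if deleting any one component leaves an unlink.

\begin{thm}\label{thm:dim}
Let $K_0\cup U_1\cup\dots\cup U_r$ be a Brunnian link with $r\ge1$ and all linking numbers zero. Let $K$ be obtained from it and from nontrivial knots $C_1,\dots,C_r$ as in Section~\ref{sec:sat}. Then every irreducible component of $\Xpar(K)$ has dimension at least $r$. If the link is hyperbolic and the $C_i$ are torus knots, then $\Xpar(K)$ is nonempty.
\end{thm}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:flex} and Proposition~\ref{prop:fill}. For the first, let $\rho$ be any parabolic representation of $K$.

We claim that each $\rho(G(C_i))$ is non-abelian. Otherwise $\rho(\lambda_i)=I$, and $\rho$ factors through the group of the knot obtained by replacing $C_i$ with the unknot, which amounts to deleting $U_i$. That knot is trivial, because $K_0$ bounds a disk disjoint from the other $U_j$. So $\rho$ would be abelian, a contradiction.

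Since $\mu_i$ normally generates $G(C_i)$, it follows that $\rho(\mu_i)\neq\pm I$. As $w_i=0$, the element $\mu_i$ lies in $[H,H]$ by \eqref{eq:hom}. So $\rho(H)$ is non-abelian as well.

The centralizer in $\SL(\C)$ of a matrix other than $\pm I$ is abelian and one-dimensional. Consequently the centralizer of a non-abelian subgroup is $\{\pm I\}$. Let $Z_i$ be the identity component of the centralizer of $\rho(\mu_i)$. It also centralizes $\rho(\lambda_i)$. For $z=(z_1,\dots,z_r)\in Z_1\times\dots\times Z_r$ we can therefore define a parabolic representation $\rho_z$ by
\[
\rho_z=\rho\ \text{ on } H,\qquad \rho_z=z_i\rho z_i^{-1}\ \text{ on } G(C_i).
\]

Suppose that $\rho_z$ and $\rho_{z'}$ have the same character. Being irreducible, they are conjugate. The conjugating matrix centralizes $\rho(H)$, so it is $\pm I$. Then $z_i^{-1}z_i'$ centralizes $\rho(G(C_i))$, so $z_i'=\pm z_i$ for all $i$.

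Thus the morphism $Z_1\times\dots\times Z_r\to\Xpar(K)$ has finite fibers. The closure of its image is an irreducible $r$-dimensional subvariety through the character of $\rho$. Since $\rho$ was arbitrary, every component has dimension at least $r$.
\end{proof}

\begin{cor}\label{cor:counter}
Conjecture 1 of \cite{CKKY22} is false. More precisely:
\begin{enumerate}
\item If $K$ is an untwisted Whitehead double of a nontrivial knot, then $\Xpar(K)$ has no zero-dimensional component.
\item For every $r\geq1$ there is a prime knot $K$ such that $\Xpar(K)$ is nonempty and all its irreducible components have dimension at least $r$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:dim} to the Whitehead link. For (2), let all $C_i$ be trefoils. Use the Whitehead link if $r=1$. If $r\ge2$, use a hyperbolic Brunnian link with $r+1$ components, which exists by \cite{Kan86}; its linking numbers vanish automatically. The resulting knot is prime because its outer JSJ piece is hyperbolic.
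\end{proof}

\begin{thebibliography}{CKKY26}

\bibitem[BZ05]{BZ05} S.~Boyer and X.~Zhang, \emph{Every nontrivial knot in $S^3$ has nontrivial $A$-polynomial}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2813--2815.

\bibitem[Bud06]{Bud06} R.~Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. (2) \textbf{52} (2006), 319--359.

\bibitem[CKKY22]{CKKY22} Y.~Cho, H.~Kim, S.~Kim and S.~Yoon, \emph{Parabolic representations and generalized Riley polynomials}, arXiv:2204.00319.

\bibitem[CKKY26]{CKKY26} Y.~Cho, H.~Kim, S.~Kim and S.~Yoon, \emph{Computations of parabolic character schemes of knots}, arXiv:2608.06890.

\bibitem[CPY26]{CPY26} P.~Choi, J.~Porti and S.~Yoon, \emph{Knots with large character varieties}, arXiv:2602.00976.

\bibitem[CL92]{CL92} D.~Cooper and D.~D. Long, \emph{Representing knot groups into $SL(2,\mathbb C)$}, Proc. Amer. Math. Soc. \textbf{116} (1992), 547--549.

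\bibitem[CGLS87]{CGLS87} M.~Culler, C.~McA. Gordon, J.~Luecke and P.~B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. (2) \textbf{125} (1987), 237--300.

\bibitem[CS83]{CS83} M.~Culler and P.~B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. (2) \textbf{117} (1983), 109--146.

\bibitem[DG04]{DG04} N.~M. Dunfield and S.~Garoufalidis, \emph{Non-triviality of the $A$-polynomial for knots in $S^3$}, Algebr. Geom. Topol. \textbf{4} (2004), 1145--1153.

\bibitem[FH88]{FH88} W.~Floyd and A.~Hatcher, \emph{The space of incompressible surfaces in a $2$-bridge link complement}, Trans. Amer. Math. Soc. \textbf{305} (1988), 575--599.

\bibitem[GGZ15]{GGZ15} S.~Garoufalidis, M.~Goerner and C.~K. Zickert, \emph{The Ptolemy field of $3$-manifold representations}, Algebr. Geom. Topol. \textbf{15} (2015), 371--397.

\bibitem[GM26]{GM26} \'A.~Gonz\'alez-Prieto and J.~Mart\'inez, \emph{Parabolic character varieties of knots via quandle representations}, arXiv:2611.35327.

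\bibitem[Gor98]{Gor98} C.~McA. Gordon, \emph{Boundary slopes of punctured tori in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem[Gor99]{Gor99} C.~McA. Gordon, \emph{Small surfaces and Dehn filling}, Geom. Topol. Monogr. \textbf{2} (1999), 177--199.

\bibitem[HT85]{HT85} A.~Hatcher and W.~Thurston, \emph{Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem[HS07]{HS07} J.~Hoste and P.~D. Shanahan, \emph{Computing boundary slopes of $2$-bridge links}, Math. Comp. \textbf{76} (2007), 1521--1545.

\bibitem[IK14]{IK14} A.~Inoue and Y.~Kabaya, \emph{Quandle homology and complex volume}, Geom. Dedicata \textbf{171} (2014), 265--292.

\bibitem[JK20]{JK20} K.~Jo and H.~Kim, \emph{Symplectic quandles and parabolic representations of $2$-bridge knots and links}, arXiv:2002.10792.

\bibitem[JM87]{JM87} D.~Johnson and J.~J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

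\bibitem[Kan86]{Kan86} T.~Kanenobu, \emph{Hyperbolic links with Brunnian properties}, J. Math. Soc. Japan \textbf{38} (1986), 295--308.

\bibitem[KM04]{KM04} P.~B. Kronheimer and T.~S. Mrowka, \emph{Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. \textbf{11} (2004), 741--754.

\bibitem[NT16]{NT16} W.~D. Neumann and A.~Tsvietkova, \emph{Intercusp geodesics and the invariant trace field of hyperbolic $3$-manifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 887--896.

\bibitem[PP13]{PP13} L.~Paoluzzi and J.~Porti, \emph{Non-standard components of the character variety for a family of Montesinos knots}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 655--679.

\bibitem[Pro76]{Pro76} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Ril72]{Ril72} R.~Riley, \emph{Parabolic representations of knot groups, I}, Proc. London Math. Soc. (3) \textbf{24} (1972), 217--242.

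\bibitem[Ser80]{Ser80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sha02]{Sha02} P.~B. Shalen, \emph{Representations of $3$-manifold groups}, Handbook of geometric topology, North-Holland, 2002, 955--1044.

\bibitem[Som81]{Som81} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.

\bibitem[Thu]{Thu} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
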